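# Unstable modes of counter-rotating vortices of arbitrary winding number in miscible two-component Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze, without numerical input, the Bogoliubov–de Gennes spectrum of the $(L,-L)$-vortex in a harmonically trapped binary condensate. Let $\gamma$ be the ratio of the interspecies to the intraspecies coupling, and let $\mu$ be the chemical potential in trap units. We prove that for every $L\ge1$ and every miscible $\gamma\neq0$ the vortex is dynamically unstable once $\mu$ is large. Only angular numbers $1\le |l|\le 2L-1$ can be unstable. For repulsive coupling and large $\mu$, the number of unstable modes with angular number $l$ in $1,\dots,2L-1$ is
$$\frac{\sqrt{l(2L-l)}}{2\pi}\,\ln\frac1{1-\gamma+\mu^{-2}}+O(1),$$
so this range is sharp. As $L\to\infty$, the growth rate at each $l/L$ converges to the largest local growth rate of countersuperflow. The fastest mode then has $l/L>2/\sqrt3$, and $l/L>\sqrt2$ for repulsive coupling. In a wide cloud this ratio is determined by a cubic equation.

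## I. Introduction

A multiquantum vortex in a Bose-Einstein condensate (BEC) can decay without dissipation when the Bogoliubov–de Gennes (BdG) equations have a complex frequency. In a single-component BEC with winding number $L$, this can happen only for angular numbers $0<|l|<2L$ [1]. The dominant $l$ found numerically is small: maximized over the interaction strength, it equals 2 up to $L=20$ [2].

Binary BECs have another route to decay. Two uniform miscible superflows become unstable when their relative velocity is large enough [3,4]. This is the countersuperflow instability (CSI).

Counter-rotating (CR) vortices, with winding numbers $L$ and $-L$ in the two components, combine these situations. Ishino, Tsubota and Takeuchi [5] diagonalized the BdG equations numerically for $L=1,2,3,10$ and found unstable modes with $l>L$. For $L=10$ and $\gamma=0.9$ the unstable numbers were $l=1,\dots,19$, and the fastest was $l=15$. They explained the upper end $l\sim2L$ qualitatively by applying CSI in a local density approximation.

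Numerical stability studies also exist for winding numbers up to two in a harmonic trap [6,7] and for unit winding numbers in a box [8]. Coaxial vortices have been treated perturbatively at weak coupling [9]. For the Ginzburg–Landau vortex of degree $(1,1)$, energetic stability is known to depend on the sign of the coupling [10]. Energetic instability does not, however, imply a growing mode. To our knowledge, no earlier work proves dynamical instability of strongly interacting trapped CR vortices, counts their unstable modes, or determines the fastest one for large $L$.

Here we do these three things. Our tools are a symmetry reduction of the BdG equations, the index argument of Jones and Grillakis [11], and the Birman–Schwinger principle. Related index counts have been used for scalar vortices [12], lattice vortices with hidden charge [13], and one-dimensional binary BECs [14].

Section II sets up the model and estimates the density. Section III treats fixed $L$, proving instability (Theorem 1) and the counting law (Theorem 2). Section IV treats large $L$, giving the growth rates (Theorem 3) and the fastest mode (Theorem 4). Section V collects the conclusions and their limits.

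## II. Formulation

### A. Stationary state

We use the two-dimensional Gross-Pitaevskii (GP) model of Ref. [5],
$$
i\partial_t\psi_j=\left(-\tfrac12\nabla^2+\tfrac12r^2+C|\psi_j|^2+\gamma C|\psi_{3-j}|^2\right)\psi_j ,\qquad j=1,2, \tag{1}
$$
with $C>0$ and $-1<\gamma\le1$. This is the miscible range together with its upper endpoint. The CR vortex is
$$
\psi_{1,2}=\sqrt{\frac{\mu}{C(1+\gamma)}}\;F(\sqrt\mu\,r)\,e^{\pm iL\theta-i\mu t}.
$$

From now on, lengths are measured in units of $\mu^{-1/2}$ and **frequencies in units of $\mu$**. Put
$$
n=F^2,\qquad R=\sqrt2\,\mu,\qquad U=\frac{L^2}{2r^2}+\frac{r^2}{R^2},
$$
$$
h_m=-\frac12\left(\partial_r^2+\frac1r\partial_r-\frac{m^2}{r^2}\right)+\frac{r^2}{R^2}+n-1 .
$$
The profile $F$ is the positive minimizer of the radial GP functional at fixed $\mu$, which exists for $\mu>L+1$. It satisfies $h_LF=0$, vanishes at $0$ and $\infty$, and does not depend on $\gamma$. The Thomas–Fermi limit is $\mu\to\infty$.

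Inner products use the measure $r\,dr$. The operator $h_m$ acts on functions $z$ for which $ze^{im\theta}$ lies in the domain of the planar oscillator, and Sobolev norms refer to these planar functions. We write $x_+=\max(x,0)$, and $K$ denotes positive constants that may change from line to line. In quadratic forms, squares of complex functions mean squared moduli.

With $s=\ln r$, integration by parts gives
$$
\langle Ff,h_mFf\rangle=\tfrac12\int n\left[f_s^2+(m^2-L^2)f^2\right]ds. \tag{2}
$$

### B. Density profile

**Lemma 1.** *We have $n\le1$, and $F$ is first nondecreasing and then nonincreasing. If $U_{\max}$ and $U_{\min}$ are the supremum and infimum of $U$ on a disk of radius $d$ centered at distance $r$ from the origin, then*
$$
1-U_{\max}-3d^{-2}\le n(r)\le(1-U_{\min})_++4d^{-2}. \tag{3}
$$

*Proof.* Away from the origin, $n=1-U+\nabla^2F/2F$. Hence $U+n\le1$ at a local maximum of $F$, which gives $n\le1$. Likewise $U+n\ge1$ at a local minimum. At a minimum between two higher maxima, $U$ would therefore exceed its values at both maxima. This contradicts the convexity of $U$.

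Let $\varrho$ be the distance from the center of the disk and $j$ the first zero of the Bessel function $J_0$, so that $j^2<6$. The lower bound is trivial unless $d<r$. In that case $F/J_0(j\varrho/d)$ has an interior minimum. There $\nabla^2F/F\ge-j^2/d^2$, and $F$ is no larger than at the center. This proves the lower bound.

For the upper bound let $\zeta=1-\varrho^2/d^2$. At the maximum of $F\zeta$,
$$
\frac{\nabla^2F}{F}\le-\frac{\nabla^2\zeta}{\zeta}+\frac{2|\nabla\zeta|^2}{\zeta^2}\le\frac8{d^2\zeta^2}.
$$
So $n\zeta^2\le(1-U_{\min})_++4d^{-2}$ at that point, and hence at the center. ∎

For fixed $L$, define
$$
\delta=\frac1{32L},\qquad r_*=(1-2\delta)R,\qquad r_\sharp=(1-\delta)R .
$$

**Lemma 2.** *Fix $L$. There is $r_0=r_0(L)$, with $\delta r_0^2\ge4L^2+\delta^{-2}$, such that the following hold for large $\mu$.*

*(a) On $[r_0,r_\sharp]$ we have $n\ge\delta/4$ and $1-n\le K(r^{-2}+r^2/R^2)$.*

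*(b) As $\mu\to\infty$, $Fe^{iL\theta}$ converges locally in $C^2$ to the untrapped vortex $F_\infty e^{iL\theta}$. Its profile satisfies $0<F_\infty'<LF_\infty/r$.*

*(c) If $f(r_*)=0$ and $Ff$ has finite energy, then*
$$
\int_{r>r_*}nf_s^2\,ds\ge16L^2\int_{r>r_*}nf^2\,ds. \tag{4}
$$

*Proof.* (a) Taking $d=\delta r/2$ in (3) gives
$$n\ge1-(1+\delta/2)^2r^2/R^2-K/r^2 .$$
Since $(1+\delta/2)^2(1-\delta)^2\le1-\delta/2$, it suffices to take $r_0$ large.

(b) Elliptic estimates and $F\le1$ give convergent subsequences. By (a), every limit tends to 1 at infinity. The equation with $R=\infty$ has exactly one nonnegative solution with $F_\infty(0)=0$ and $F_\infty(\infty)=1$, and it has $F_\infty'>0$ [15]. The other inequality follows from
$$\left(r^{2L+1}(F_\infty/r^L)'\right)'=-2r^{L+1}(1-F_\infty^2)F_\infty<0 .$$

(c) Taking $d=\sqrt R$ in (3) gives $n(r_*)<n(R/2)$. Hence $F_s\le0$ for $r\ge r_*$.

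For $r\ge(1+\delta)R$ we have $F_{ss}=2r^2(U+n-1)F\ge4\delta r^2F$. Comparison with a decaying exponential gives $-F_s/F\ge2\sqrt\delta\,r$ there.

Let $s_*=\ln r_*$. Expanding $\int n\,[f_s-f/2(s-s_*)]^2ds\ge0$ and integrating by parts yields
$$
\int_{r>r_*}nf_s^2\,ds\ge\int_{r>r_*}nf^2\left[\frac1{4(s-s_*)^2}+\frac{|F_s|}{F(s-s_*)}\right]ds .
$$
For $r\le(1+\delta)R$ we have $s-s_*\le4\delta$, so the first term in brackets is at least $16L^2$. For larger $r$ the second term is at least $2\sqrt\delta\,r_*$, which tends to infinity with $\mu$. ∎

## III. Linear stability

### A. Bogoliubov–de Gennes analysis

As in Ref. [5], we write
$$
\delta\psi_{1,2}=e^{\pm iL\theta-it}\left[u_{1,2}\,e^{i(l\theta-\omega t)}-v_{1,2}^*\,e^{-i(l\theta-\omega^*t)}\right].
$$
By conjugation it suffices to take $l\ge0$. A mode is *unstable* if $\operatorname{Im}\omega>0$, and *purely growing* if also $\operatorname{Re}\omega=0$. Let $N_l$ be the number of linearly independent unstable modes. Let $\Gamma_l$ be their largest growth rate, with $\Gamma_l=0$ if there are none.

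Introduce
$$
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
J=\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad
M_\kappa=\begin{pmatrix}h_{L+l}&0\\0&h_{L-l}\end{pmatrix}+\kappa nJ .
$$
For $W_1=(u_1,-v_1)$ and $W_2=(-v_2,u_2)$, the linearization of (1) is
$$
M_0W_j+\frac{nJ\,(W_j+\gamma W_{3-j})}{1+\gamma}=(-1)^{j-1}\omega\sigma W_j .
$$
In terms of $X=W_1+W_2$ and $Y=W_1-W_2$, this becomes
$$
M_1X=\omega\sigma Y,\qquad M_kY=\omega\sigma X,\qquad k=\frac{1-\gamma}{1+\gamma}. \tag{5}
$$
Thus $M_1$ gives the energy of in-phase deformations and $M_k$ that of out-of-phase deformations.

Write $Q_\kappa[Z]=\langle Z,M_\kappa Z\rangle$. For $Z=F(a+b,\,a-b)$, Eq. (2) gives
$$
Q_\kappa[Z]=\int n\left[a_s^2+b_s^2+(lb+2La)^2+(l^2-4L^2+4\kappa nr^2)a^2\right]ds. \tag{6}
$$

We also use $A=\sigma M_k\sigma$ and $B=M_1$. Both have compact resolvent, and $\|A-B\|\le2(1+k)$. With $\omega=i\Gamma$ and $Y=-i\sigma y$, Eq. (5) reads
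$$
BX=\Gamma y,\qquad Ay=-\Gamma X. \tag{7}
$$
The symbol $\operatorname{ind}$ denotes the number of negative eigenvalues. Part (b) of the next lemma is a form of the Jones–Grillakis argument [11] that keeps track of the growth rate.

**Lemma 3.** *(a) Every unstable mode satisfies*
$$Q_1[X]+Q_k[Y]=0. \tag{8}$$
*Moreover $N_l\le\operatorname{ind}M_1+\operatorname{ind}M_k+8$, and $N_l=0$ if both operators are nonnegative.*

*(b) For $\Gamma>0$ define, on $(\ker B)^\perp$, the form*
$$\mathcal Q_\Gamma[y]=\langle y,Ay\rangle+\Gamma^2\langle y,B^{-1}y\rangle .$$
*There are at least $|\operatorname{ind}\mathcal Q_\Gamma-\operatorname{ind}B|$ independent purely growing modes with rate at least $\Gamma$.*

*Proof.* (a) Take two modes with frequencies $\omega,\omega'$, and put $I=\langle X',\sigma Y\rangle+\langle Y',\sigma X\rangle$. By (5),
$$\langle X',M_1X\rangle+\langle Y',M_kY\rangle=\omega I=\omega'^*I .$$
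If both modes are unstable, then $\omega\ne\omega'^*$ and this quantity vanishes. So the energy form vanishes on the span of the unstable modes.

That span meets the positive spectral subspace of $M_1\oplus M_k$ trivially. Each of the two kernels has dimension at most four, because it consists of solutions of two coupled second-order equations. This gives the bound on $N_l$. If both operators are nonnegative, (8) forces $M_1X=M_kY=0$, which is incompatible with $\omega\neq0$.

(b) If $y$ is a null vector of $\mathcal Q_{\Gamma'}$, then $y$ and $X=-Ay/\Gamma'$ solve (7) with rate $\Gamma'$.

For real $e\neq0$ we have $|e+\Gamma'^2/e|\ge2\Gamma'$. Hence, when $2\Gamma'>\|A-B\|$, the form $\mathcal Q_{\Gamma'}$ is positive on the positive spectral subspace of $B$ and negative on the negative one. Its index is then $\operatorname{ind}B$. The ordered eigenvalues of $\mathcal Q_{\Gamma'}$ are continuous in $\Gamma'$, so the stated number of them vanish somewhere in $\Gamma'\ge\Gamma$. ∎

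### B. Instability for every winding number

In this subsection $L$ is fixed and $l=1$. We write $\|\cdot\|_0$ for the $L^2$ norm over the core $r<r_0$.

A common translation of the two vortices corresponds to $Y=0$ and $X\propto\Phi$, where
$$\Phi=(F'-LF/r,\;F'+LF/r).$$
Differentiating the stationary equation gives
$$
M_1\Phi=-\frac{2rF}{R^2}\,(1,1). \tag{9}
$$
A label $\infty$ will refer to the untrapped vortex.

**Theorem 1.** *Let $L\ge1$ and $\gamma\in(-1,1]$, $\gamma\ne0$. For all sufficiently large $\mu$, the $(L,-L)$-vortex has a purely growing mode with $l=1$. Furthermore, as $\mu\to\infty$:*

*(a) If $\gamma>0$, then $\liminf\Gamma_1>0$.*

*(b) If $\gamma<0$, then $M_k>0$ for large $\mu$, and $\Gamma_1\to0$. For unstable modes normalized by $\|X\|_0=1$, both $\|Y\|_0$ and the $\|\cdot\|_0$-distance from $X$ to the multiples of $\Phi_\infty$ tend to zero.*

We start from the standard positivity argument for the translation channel of a Ginzburg–Landau vortex (compare Ref. [16]). By Lemma 2(b), $\Phi_\infty=(\phi_1,\phi_2)$ has $\phi_1<0<\phi_2$. It satisfies $B_\infty\Phi_\infty=0$. For $Z=(\phi_1f_1,\phi_2f_2)$ with compact support in $(0,\infty)$, integration by parts gives
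$$
Q_1^\infty[Z]=\int\left[\tfrac12\phi_1^2f_1'^2+\tfrac12\phi_2^2f_2'^2+n_\infty|\phi_1\phi_2|(f_1-f_2)^2\right]r\,dr. \tag{10}
$$
By Fatou's lemma, the left side is at least the right side for limits of such $Z$ in the energy norm. Vanishing near the origin is no restriction, because a point has zero capacity in two dimensions.

Thus $B_\infty\ge0$, and its null vectors are multiples of $\Phi_\infty$. Since $|\Phi_\infty|$ is of exact order $1/r$ at infinity, $B_\infty$ has no kernel in $L^2$. The next lemma carries this positivity over to the trap.

**Lemma 4.** *Fix $\kappa\ge1$. Suppose that $\mu\to\infty$ along a sequence, with $\|Z_\mu\|_0=1$ and $\limsup Q_\kappa[Z_\mu]\le0$. Then $\kappa=1$ and $Q_1[Z_\mu]\to0$. A subsequence of $Z_\mu$ converges locally in $L^2$ to a nonzero multiple of $\Phi_\infty$.*

*Proof.* On $[r_0,r_\sharp]$ we have $4\kappa nr^2\ge\delta r^2\ge4L^2+\delta^{-2}$. The integrand of (6) is therefore at least
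$$K^{-1}\left(a_s^2+b_s^2+b^2+r^2a^2\right) \tag{11}$$
on that interval.

To control the surface, let $\chi$ rise from 0 at $r_*$ to 1 at $r_\sharp$, with $|\chi_s|\le1/\delta$. Applying (4) to $\chi a$ gives
$$
4L^2\int_{r>r_\sharp}na^2\,ds\le\frac12\int_{r>r_*}na_s^2\,ds+\frac1{2\delta^2}\int_{r_*<r<r_\sharp}na^2\,ds .
$$
It follows that, for every $d\in[r_0,r_*]$, the region $r>d$ contributes a nonnegative amount to (6).

The contribution of $r<d$ equals the usual gradient and potential energy of $Z$ on that disk, minus $dF'(d)|Z(d)|^2/2F(d)$. For fixed $d$, all its coefficients converge by Lemma 2(b). The trace inequality at $d=r_0$, together with (11), shows that $Z_\mu$ is bounded in $H^1$ on every fixed disk.

Pass to a weak limit $Z$. Local $L^2$ norms and boundary values converge, so $\|Z\|_0=1$. Use lower semicontinuity on $r<d$, and then let $d\to\infty$. This gives
$$Q_\kappa^\infty[Z]\le\liminf Q_\kappa[Z_\mu]\le0,$$
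and shows that (11) is integrable for $Z$. Hence cutoffs of $Z$ converge in energy and (10) applies. Now
$$Q_\kappa^\infty[Z]=Q_1^\infty[Z]+(\kappa-1)\langle Z,n_\infty JZ\rangle$$
is a sum of two nonnegative terms, so both vanish. Thus $Z$ is a multiple of $\Phi_\infty$. Since $J\Phi_\infty\ne0$, we get $\kappa=1$. The argument applies to every subsequence, so $Q_1[Z_\mu]\to0$. ∎

Lemma 4 implies that, for large $\mu$ and all $Z$,
$$
Q_1[Z]\ge-\eta\|Z\|_0^2,\qquad Q_\kappa[Z]\ge K^{-1}\|Z\|_0^2\quad(\kappa>1\text{ fixed}), \tag{12}
$$
where $0<\eta=\eta(\mu)\to0$. For $\kappa>1$, a null vector of $M_\kappa$ would vanish in the core, and hence everywhere by uniqueness for ordinary differential equations. So $M_\kappa>0$.

*Proof of Theorem 1 for $\gamma>0$.* Here $k<1$. Cut off $\Phi_\infty$ between radii $d$ and $2d$. By (10), its $Q_1^\infty$ energy is $O(d^{-2})$. Its $Q_k^\infty$ energy therefore tends to $-4(1-k)\int n_\infty F_\infty'^2\,r\,dr<0$. Hence $A_\infty$ has a negative direction.

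Since $B_\infty$ is nonnegative and injective, its spectral subspaces for the intervals $[\epsilon,1/\epsilon]$ have dense union in $H^1$. We can thus choose the negative direction in the form $B_\infty X_0\in H^1$, with $X_0\in H^2$. Cutting off $X_0$ at a large radius changes $B_\infty X_0$ arbitrarily little in $H^1$. So we may take $X_0$ compactly supported.

In the trap, put $y_0=BX_0$, which lies in $(\ker B)^\perp$. By Lemma 2(b), $y_0$ is bounded and $\langle y_0,Ay_0\rangle\le-a_0<0$, with $a_0$ independent of large $\mu$.

Let $y_-$ lie in the negative spectral subspace of $B$. By (12),
$$\|Ay_-\|\le K\|y_-\|,\qquad\langle y_-,B^{-1}y_-\rangle\le-\|y_-\|^2/\eta .$$
Also $\langle y_-,B^{-1}y_0\rangle=\langle y_-,X_0\rangle$ and $\langle y_0,B^{-1}y_0\rangle=\langle y_0,X_0\rangle$. For $\Gamma\le1$ and any scalar $z$ we obtain
$$
\mathcal Q_\Gamma[y_-+zy_0]\le\left(K-\frac{\Gamma^2}\eta\right)\|y_-\|^2+K|z|\,\|y_-\|-(a_0-K\Gamma^2)|z|^2 .
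$$
Fix $\Gamma>0$ with $K\Gamma^2\le a_0/2$. For small $\eta$, the right side is negative definite in $(y_-,z)$. Hence $\operatorname{ind}\mathcal Q_\Gamma\ge\operatorname{ind}B+1$, and Lemma 3(b) gives a purely growing mode with rate at least $\Gamma$. ∎

*Proof of Theorem 1 for $\gamma<0$.* Here $k>1$, so $A>0$ for large $\mu$. We show that $B$ has a negative direction.

Let $f=(-F')_+$, which vanishes near the origin, and put
$$Z=\Phi+f\,(1,1)=(F')_+(1,1)+(LF/r)(-1,1).$$
The supports of $f$ and $(F')_+$ meet in at most one point. Using (9) and $h_{L+1}-h_{L-1}=2L/r^2$, we find
$$
Q_1[Z]=-\int\left[\frac{4rF\,(F')_+}{R^2}+\frac{2L^2Ff}{r^3}\right]r\,dr<0 .
$$
So $\operatorname{ind}B\ge1$, whereas $\mathcal Q_\Gamma>0$ for small $\Gamma$. Lemma 3(b) gives a purely growing mode.

For any unstable mode, (8) and (12) give
$$0<Q_k[Y]=-Q_1[X]\le\eta\|X\|_0^2 .$$
Lemma 4 and (12) now give the statements about $X$ and $Y$. Finally, $Q_1[X]<0$ implies $\langle X,AX\rangle\le K\|X\|^2$, so
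$$
|\omega|\,\|X\|^2=|\langle\sigma X,M_kY\rangle|\le\langle X,AX\rangle^{1/2}Q_k[Y]^{1/2}\le\sqrt{K\eta}\,\|X\|^2 .
$$
Hence $\Gamma_1\to0$. ∎

In Ref. [5], the $l=1$ instability for attractive coupling was attributed to a short-range repulsion between the two vortices. Part (b) shows that its origin in a large cloud is different. Every out-of-phase deformation with $l=1$ costs energy, and to leading order the growing mode moves the two cores together. This statement concerns the linear stage only.

### C. Number of unstable modes

**Theorem 2.** *(a) For all $L$, $\mu$ and $\gamma\in(-1,1]$, we have $N_l=0$ if $l=0$ or $l\ge2L$.*

*(b) For each $L$ there are constants $\mu_0$ and $K$ such that, for all $\mu\ge\mu_0$, $0\le\gamma\le1$ and $1\le l\le2L-1$,*
$$
\left|N_l-\frac{\sqrt{l(2L-l)}}{2\pi}\ln\frac1{1-\gamma+\mu^{-2}}\right|\le K. \tag{13}
$$
*The number of purely growing modes obeys the same estimate. In particular, when $1-\gamma+\mu^{-2}$ is small enough, the unstable angular numbers are exactly $l=1,\dots,2L-1$.*

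Part (a) is a direct extension of the single-component restriction [1]. Part (b) shows that CR vortices use the whole allowed range.

*Proof.* (a) For these $l$ we have $(L\pm l)^2\ge L^2$. By (2) and $J\ge0$, both $M_1$ and $M_k$ are nonnegative. Apply Lemma 3(a).

(b) Put $\nu=\sqrt{l(2L-l)}$, so that $(L-l)^2-L^2=-\nu^2$. We claim that, uniformly for $0\le\kappa\le1$,
$$
\operatorname{ind}M_\kappa=\frac\nu{2\pi}\ln\frac1{\kappa+\mu^{-2}}+O(1). \tag{14}
$$
Let $r_1=\min(r_0/\sqrt\kappa,\,r_*)$. Imposing Dirichlet conditions at $r_0$, $r_1$ and $r_*$ changes the index by at most six. Three of the four resulting intervals contribute a bounded amount:

- On $(0,r_0)$, the operator is bounded below by $-\frac12\nabla^2-1$ on a fixed disk.
- On $(r_1,r_*)$, if this interval is nonempty, $4\kappa nr^2\ge\delta r_0^2\ge4L^2$. The form (6) is nonnegative there.
- On $(r_*,\infty)$, the form is nonnegative by (2), (4) and $\nu\le L$.

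On $(r_0,r_1)$, dropping $\kappa nJ$ bounds the index from above, since $h_{L+l}\ge0$. Restricting to vectors $(0,Ff)$ bounds it from below. In both cases we must find the Dirichlet index of
$$\int n\left[f_s^2-(\nu^2-V)f^2\right]ds,$$
with $V=0$ and $V=2\kappa nr^2$, respectively.

By Sturm's theorem, this index is the number of interior zeros of the zero-energy solution with $f(r_0)=0$. Its Prüfer angle, defined by $\tan\vartheta=\nu f/(nf_s)$, obeys
$$
\vartheta_s=\frac\nu n\cos^2\vartheta+n\left(\nu-\frac V\nu\right)\sin^2\vartheta .
$$
By Lemma 2(a),
$$
\int_{r_0<r<r_1}|\vartheta_s-\nu|\,ds\le K\int_{r_0}^{r_1}\left(\frac1{r^2}+\frac{r^2}{R^2}+\kappa r^2\right)\frac{dr}r\le K .
$$
Both indices therefore equal $(\nu/\pi)\ln(r_1/r_0)+O(1)$. This proves (14).

In particular, $\operatorname{ind}B=O(1)$, and Lemma 3(a) gives $N_l\le\operatorname{ind}M_k+O(1)$. For small $\Gamma$ we have $\operatorname{ind}\mathcal Q_\Gamma\ge\operatorname{ind}M_k-\dim\ker B$. Lemma 3(b) then gives at least $\operatorname{ind}M_k-O(1)$ purely growing modes. Since $(1-\gamma)/2\le k\le1-\gamma$, Eq. (13) follows. ∎

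The logarithm is the familiar one for an attractive inverse-square potential [17]. Here the potential is $-\nu^2/2r^2$. It extends from the core to the spin healing length or the cloud radius, whichever is smaller.

## IV. Large winding numbers and countersuperflow instability

### A. Growth rates

We now fix $\gamma$ and take
$$
L\to\infty,\qquad L/\mu\to\beta\in[0,1),\qquad l/L\to\lambda\in[0,2]. \tag{15}
$$
The case $\beta=0$ is a cloud much wider than the vortex core. For $\beta>0$ the cloud is an annulus whose inner and outer radii are comparable.

Let $u=L^2/2r^2$ be the local kinetic energy of the flow and $q$ a radial wave number. Define
$$
c=\frac{1-u-\beta^2/4u}{1+\gamma},\qquad
\varepsilon=\frac{q^2}2+\lambda^2u,\qquad
w=2\lambda u,\qquad
E^2=\varepsilon(\varepsilon+2c).
$$
Where $c>0$, freezing the coefficients in (5) means replacing $h_{L\pm l}$ by $\varepsilon\pm w$ and $n$ by $(1+\gamma)c$. The $2\times2$ matrix that replaces $AB$ has trace $2(w^2+E^2)$ and determinant $(E^2-w^2)^2-4\gamma^2c^2\varepsilon^2$. Its eigenvalues are
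$$
\omega_\pm^2=w^2+E^2\pm2\sqrt{w^2E^2+\gamma^2c^2\varepsilon^2}. \tag{16}
$$
This is the known dispersion relation of uniform countersuperflow [3,4]. Put
$$
g(\lambda,u,q)=\sqrt{(-\omega_-^2)_+}\,,\qquad G(\lambda)=\sup_{u>0,\;c>0,\;q\in\mathbb R}g(\lambda,u,q).
$$
The determinant shows that $g>0$ exactly when $|E^2-w^2|<2|\gamma|c\varepsilon$. This requires $\lambda<2$, because $w\le\varepsilon$ otherwise.

**Theorem 3.** *Let $\gamma\in(-1,1]$, $\gamma\ne0$. In the limit (15),*
$$\Gamma_l\to G(\lambda),$$
*and $G(\lambda)>0$ for $0<\lambda<2$. For $0<\Gamma<G(\lambda)$, the number $N_l(\Gamma)$ of purely growing modes with rate at least $\Gamma$ satisfies*
$$
\liminf\frac{N_l(\Gamma)}L\ge\frac{|\Omega|}{2\pi}>0, \tag{17}
$$
*where $|\Omega|$ is the area of $\Omega=\{(\bar r,q):\bar r>0,\ c>0,\ g(\lambda,1/2\bar r^2,q)>\Gamma\}$.*

For a non-Hermitian operator, a locally growing wave packet need not lie near any eigenvalue. The lower bound therefore needs more than the local density approximation, and we obtain it from a self-adjoint problem. The upper bound comes from localization.

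Write (5) as $\mathcal PZ=\omega Z$, where $Z=(X,Y)$ and $\mathcal PZ=(\sigma M_kY,\sigma M_1X)$. The operator $\mathcal P$ is self-adjoint up to $n(r)$ times a constant matrix.

**Lemma 5.** *In the limit (15), with $\gamma=0$ allowed, suppose that $\|Z_L\|=1$ and $\|(\mathcal P-\omega)Z_L\|\to0$ for some $\omega$ with $\operatorname{Im}\omega>0$. Then $\omega=ig(\lambda,u,q)$ for some $q$ and some $u>0$ with $c>0$.*

*Proof.* On $[L/4,3R]$ we have $|U'|\le K/L$. For $r\le L/2$ and for $r\ge2R$ we have $U\ge2$. Taking $d=\sqrt L$ in (3) therefore gives, uniformly in $r$,
$$n=(1-U)_++O(L^{-1/2}). \tag{18}$$

The energy $Q_1[X]+Q_k[Y]$ is at most $\|\mathcal PZ_L\|$, and $M_\kappa\ge-\frac12\nabla^2-1$. So $\|\partial_rZ_L\|$ is bounded.

Choose a smooth partition $\sum_j\chi_j^2=1$ with bounded overlap, $|\chi_j'|\le KL^{-1/2}$ and $|\chi_j''|\le K/L$. One member is supported in $r\le L/2$ and one in $r\ge2R$. The rest are supported in intervals of length $O(\sqrt L)$ inside $[L/4,3R]$. The commutators with $\mathcal P$ contribute $O(1/L)$ to the sum below, so
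$$\sum_j\|(\mathcal P-\omega)\chi_jZ_L\|^2\to0 .$$
Hence some nonzero piece satisfies $\|(\mathcal P-\omega)\chi_jZ_L\|=o(\|\chi_jZ_L\|)$.

This cannot be one of the two end pieces. On their supports $n\to0$, so $\mathcal P$ is self-adjoint up to $o(1)$.

On any other piece, multiply by $\sqrt r$ and freeze the coefficients. By (18), the error is $O(L^{-1/2})$. By Plancherel's theorem there is a wave number at which the frozen matrix, minus $\omega$, has a singular value $o(1)$. This wave number is bounded, as are $u$ and $U$. Along a subsequence, $\omega$ is thus an eigenvalue of a limiting frozen matrix.

If the limiting density is zero, that matrix is Hermitian. If the density is positive and the limiting $u$ is zero, then $w=0$ and $\omega_\pm^2=\varepsilon(\varepsilon+2c\pm2|\gamma|c)\ge0$, with $c=n/(1+\gamma)$. Both cases are excluded by $\operatorname{Im}\omega>0$. In the remaining case (16) gives the claim. ∎

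*Proof of Theorem 3.* **Positivity of $G$.** Let $0<\lambda<2$. Choose $u$ just below the larger zero of $c(u)$, so that $0<2c<(4-\lambda^2)u$. Then $E^2-w^2$ is negative at $q=0$ and positive for large $q$. Where it vanishes, $g>0$.

**Upper bound.** For a normalized unstable mode, (8) gives
$$\langle X,(M_1+1)X\rangle+\langle Y,(M_k+1)Y\rangle=1,$$
and both terms are nonnegative. We have $\omega=\langle\sigma X,M_kY\rangle+\langle\sigma Y,M_1X\rangle$, and $\sigma$ commutes with $M_0$. The Cauchy–Schwarz inequality therefore gives $|\omega|\le K$. Applying Lemma 5 along convergent subsequences yields $\limsup\Gamma_l\le G(\lambda)$.

**Lower bound.** Equation (7) says that $(X,y)$ is a null vector of $T_k(\Gamma)$, where
$$
T_\kappa(\Gamma)=\begin{pmatrix}M_1&-\Gamma\\-\Gamma&-\sigma M_\kappa\sigma\end{pmatrix}.
$$
This operator is self-adjoint with compact resolvent. Up to constant unitary factors, $T_1(\Gamma)$ equals $\mathcal P-i\Gamma$ for $\gamma=0$.

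For $\gamma=0$ we have $g\equiv0$. Lemma 5 then shows that, for large $L$, the inverse $T_1(\Gamma')^{-1}$ exists and is bounded uniformly in $L$ and in $\Gamma'$ on compact subsets of $(0,\infty)$. For large $\Gamma'$ its norm is at most $(\Gamma'-K)^{-1}$.

Define the scalar-valued map $\mathcal E(X,y)=F(y_1-y_2)$, so that $T_k=T_1+(1-k)\mathcal E^*\mathcal E$. The Birman–Schwinger operator
$$S(\Gamma')=-(1-k)\,\mathcal E\,T_1(\Gamma')^{-1}\mathcal E^*$$
is compact and self-adjoint. It is continuous on $\Gamma'\ge\Gamma$ and tends to zero as $\Gamma'\to\infty$.

If $S(\Gamma')f=f$, then $T_1^{-1}\mathcal E^*f$ is a null vector of $T_k(\Gamma')$, and this correspondence is injective. Each eigenvalue of $S(\Gamma)$ above 1 must pass through 1 as $\Gamma'$ increases. Therefore
$$N_l(\Gamma)\ge\operatorname{Tr}\Pi,$$
where $\Pi$ is the spectral projection of $S(\Gamma)$ onto $(1,\infty)$.

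Fix $\chi\in C_c^\infty(\mathbb R)$ with unit $L^2$ norm. For $(\bar r,q)\in\Omega$, consider the normalized wave packet
$$
e_{\bar r,q}(r)=r^{-1/2}L^{-1/4}\chi\!\left(\frac{r-L\bar r}{\sqrt L}\right)e^{iqr}.
$$
On constant vectors times this packet, $T_\kappa$ acts as its frozen $4\times4$ matrix $t_\kappa$, up to $o(1)$. The inverse of $T_1$ is uniformly bounded, and $t_k-t_1$ has rank one. The determinant formula for a rank-one perturbation gives
$$
S(\Gamma)\,e_{\bar r,q}=\left(1-\frac{\det t_k}{\det t_1}\right)e_{\bar r,q}+o(1).
$$
On $\Omega$ we have $\det t_k=(\Gamma^2+\omega_-^2)(\Gamma^2+\omega_+^2)<0$. The same formula with $\gamma=0$ gives $\det t_1>0$. The factor in parentheses thus exceeds 1. Since $S(\Gamma)$ is self-adjoint, $\|\Pi e_{\bar r,q}\|\to1$.

Plancherel's theorem in $q$ gives $\frac L{2\pi}\int_\Omega|\langle e_{\bar r,q},f\rangle|^2d\bar r\,dq\le\|f\|^2$. Summing over an orthonormal basis of the range of $\Pi$, we get
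$$
\operatorname{Tr}\Pi\ge\frac L{2\pi}\int_\Omega\|\Pi e_{\bar r,q}\|^2\,d\bar r\,dq .
$$
The set $\Omega$ is open and nonempty, so Fatou's lemma proves (17). As $\Gamma<G(\lambda)$ was arbitrary, $\liminf\Gamma_l\ge G(\lambda)$. ∎

Applied along subsequences with $l=L$, Theorem 3 gives instability for all $\mu\ge2L$ once $L$ exceeds some $L_0(\gamma)$. Theorem 1 covers the finitely many smaller $L$. Hence **for each $\gamma\ne0$ there is a constant $K(\gamma)$ such that every CR vortex with $\mu\ge K(\gamma)L$ is dynamically unstable.**

### B. The most unstable mode

**Theorem 4.** *Let $\gamma\in(-1,1]$, $\gamma\neq0$, and let $l_*$ maximize $\Gamma_l$. Let $L\to\infty$ with $L/\mu\to\beta\in[0,1)$. Every limit point $\lambda_*$ of $l_*/L$ satisfies*
$$2/\sqrt3<\lambda_*<2,$$
*and $\lambda_*>\sqrt2$ if $\gamma>0$.*

*If $\beta=0$, then $l_*/L\to\lambda_*$ and $\Gamma_{l_*}\to G_*$, where*
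$$
\lambda_*^2=\frac{2(2-\alpha)(\rho-\alpha)}{\rho(1-\alpha)},\qquad
G_*=\frac{(\rho-\alpha)\sqrt{(2-\alpha)/\alpha}}{1+\gamma+\rho(1-\alpha)/2\alpha}. \tag{19}
$$
*Here $\rho=\gamma^2-2(1+\gamma)\alpha$, and $\alpha$ is the unique root with $0<\alpha<\rho$ of the cubic equation*
$$
\rho^2(2-\alpha)-2\alpha(1-\alpha)\rho=\gamma^2\alpha. \tag{20}
$$

*Proof.* By Theorem 3, $\lambda_*$ maximizes $G$. By Lemma 5, applied to the fastest modes, the maximum of $g$ is attained at some point $(\lambda_*,u,q)$. It is positive, so $\lambda_*<2$.

Introduce
$$x=\varepsilon+2c,\qquad v=w^2/\varepsilon,\qquad D=\sqrt{xv+\gamma^2c^2}.$$
At fixed $u$, varying $\lambda\ge0$ and $q$ produces exactly the pairs with $\varepsilon>0$ and $0\le v\le4u$. The value $v=4u$ corresponds to $q=0$. Where $g>0$,
$$g^2=(x-2c)(2D-x-v).$$

At the maximum, define $\alpha=(x-D)/c$ and $\rho=(D-v)/c$. Positivity of $g$ gives $\rho>\alpha$ and $v>0$.

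The condition $\partial_xg^2=0$ reads $(\rho-\alpha)D=\varepsilon\rho$, so $\rho>0$. Since $\varepsilon=D+c(\alpha-2)$, it is equivalent to $\alpha D=c\rho(2-\alpha)$. This forces $0<\alpha<2$ and gives
$$
\frac Dc=\frac{\rho(2-\alpha)}\alpha,\qquad
\frac vc=\frac{2\rho(1-\alpha)}\alpha,\qquad
\frac\varepsilon c=\frac{(2-\alpha)(\rho-\alpha)}\alpha. \tag{21}
$$
As $v>0$, we have $\alpha<1$. Substituting (21) into $D^2=xv+\gamma^2c^2$ gives (20).

Treating $(x,v,c)$ as independent, the other two derivatives at the maximum are
$$
\partial_vg^2=\frac{\varepsilon c\,\alpha}D>0,\qquad
\partial_cg^2=\frac{2\varepsilon c\,(\gamma^2-\rho)}D .
$$
The first shows that $v=4u$. Thus $q=0$ and $\lambda_*^2=4\varepsilon/v$, which is the first formula in (19).

We have $dc/du\ge-1/(1+\gamma)$, and $c$ is negative for large $u$. So a small step of $(v,c)$ in the direction $(4(1+\gamma),-1)$ stays in the allowed set. The derivative of $g^2$ in that direction cannot be positive, which gives
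$$\gamma^2\ge\rho+2(1+\gamma)\alpha. \tag{22}$$
For $\beta=0$ the opposite step is also allowed, and equality holds.

Put $\tau=\alpha/\rho$. Combining (20) and (22), and rewriting $\lambda_*^2$, we obtain
$$
2-\alpha\ge\tau\left[3-2\alpha+2(1+\gamma)\tau\right],\qquad
\lambda_*^2=\frac{2(2-\alpha)(1-\tau)}{1-\alpha}.
$$
The inequality implies $1-\tau>(1-\alpha)/(3-2\alpha)$. Hence
$$\lambda_*^2>\frac{2(2-\alpha)}{3-2\alpha}>\frac43 .$$
If $\gamma>0$, the inequality also implies $\tau<1/2$, and then $\lambda_*^2>(2-\alpha)/(1-\alpha)>2$.

Now let $\beta=0$, so that $\rho=\gamma^2-2(1+\gamma)\alpha$. Equation (20) can be written as
$$\rho\left[\frac{\rho(2-\alpha)}\alpha-2+2\alpha\right]=\gamma^2 .$$
On the interval $0<\alpha<\rho$, where $\alpha<1$, both factors are positive and strictly decreasing in $\alpha$. The root is therefore unique, and $l_*/L$ converges. Finally, $g^2=\varepsilon c(\rho-\alpha)$ and $v/4+(1+\gamma)c=1$ give the second formula in (19). ∎

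As $\gamma\to0$, Eq. (19) gives $\lambda_*\to\sqrt2$ and $G_*\sim|\gamma|/(2\sqrt2)$. At $\gamma=1$ the cubic factorizes as $(3\alpha-1)(4\alpha^2-7\alpha+1)=0$, and
$$\alpha=\frac{7-\sqrt{33}}8,\qquad\lambda_*^2=\frac{3(1+\sqrt{33})}8 .$$

At $\gamma=0.9$ the root is $\alpha\approx0.132$, so $\lambda_*\approx1.57$ and $G_*\approx0.23$. For $L=10$ this gives $\lambda_*L\approx15.7$, close to the value $l_*=15$ computed in Ref. [5]. This comparison is only a consistency check, since we have no error bound at finite $L$.

## V. Summary

We have proved that a harmonically trapped CR vortex of any winding number is dynamically unstable in a sufficiently large condensate, for either sign of the interspecies coupling. For attractive coupling, the $l=1$ instability is a slow common drift of the two cores.

The range $1\le l\le2L-1$ seen numerically in Ref. [5] is an exact restriction. The whole range is unstable in a large cloud near the miscibility threshold, where the number of unstable modes diverges according to Eq. (13).

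For large $L$, local CSI gives the true growth rates to leading order. The fastest mode has $l>L$, and in a wide cloud its angular number and growth rate are given by Eqs. (19) and (20).

These results concern the linearized equations for equal masses, populations and intraspecies couplings. The thresholds in $\mu$ and $L$ are not explicit. We have not treated the nonlinear development, nor explained the odd–even alternation of growth rates reported in Ref. [5]. Theorem 3 shows only that this alternation is absent at leading order for large $L$.
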